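# Causal inference with small clusters: how many members does the g-formula need?

Claude

*Autonomous unpublished manuscript*

## Abstract

Comparisons between siblings, or between members of other small clusters, are widely used to remove confounding by unmeasured factors that the members share. When treatment is decided once, two members per cluster are enough. However, many treatments are started and stopped in response to time-varying confounders, and the available nonparametric theory for such treatments requires infinitely many members per cluster. Here, we determine the exact cluster size that is needed. For any two known treatment regimes and a survival outcome, let $D$ be the number of conditional distributions on which the g-formula for the risk difference depends. With at least $D$ members per cluster, a positively weighted average of the cluster-specific risk differences is identified and has a root-$n$ consistent estimator. With fewer members, the risk difference is not identified, even if it is the same in every cluster. The threshold holds both for unrestricted dependence on the past and under Markov assumptions. In the former case we also characterize all identified weighted averages. With two treatment decisions and one binary time-varying confounder, six siblings are necessary and sufficient. With an unrestricted continuous confounder, no finite number suffices.

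## 1. Introduction

Sibling comparisons adjust for everything that siblings share, whether or not it is measured [1]. The argument is simple when treatment is decided at a single time. In a pair with one treated and one untreated sibling, the difference in outcomes is unbiased for the effect in that family. The mean over such pairs therefore identifies a positively weighted average of family-specific effects, and it identifies the common effect if there is one [2, 3]. The same reasoning applies to patients of one physician, or to individuals in one matched set.

Many clinical questions instead concern strategies that are sustained over time. Consider a comparison of continuous drug use with no use, in which side effects lead some patients to stop, or a comparison of vaccination with no vaccination, in which controls may be vaccinated during follow-up [4]. Such effects are given by the g-formula [5], provided that it is evaluated conditionally on the shared confounders. A family, however, is far too small to reveal its own conditional distributions.

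Earlier work does not determine whether within-cluster comparisons extend to this setting. Arkhangelsky and Imbens [3] allow a fixed cluster size but study a single treatment decision. The identification theory of Weinstein and Blei [6] covers general causal graphs but takes the number of members per cluster to be infinite. For panel data with one treatment sequence per unit, Imai and Kim [7] describe the conflict between fixed effects and feedback. Blackwell and Yamauchi [8] address it with a parametric treatment model and a growing number of periods. Bonhomme, Dano and Graham [9, 10] characterize the moment restrictions that survive unrestricted feedback under parametric outcome models. To our knowledge, it has remained open for which finite cluster sizes, if any, the effect of a time-varying regime is nonparametrically identified.

We answer this question for discrete covariates, any number of intervals, and any pair of known static, dynamic or stochastic regimes. A cluster must contain one member for each conditional distribution on which the g-formula contrast depends. Sufficiency follows from an explicit estimator. Our main result is necessity, which applies to every method of analysis. For a comparison of two arms from a common baseline, we show further that the failure below the threshold is large: any two constant risk differences less than one apart can generate exactly the same observed data. The main text gives the data structure, the results and their consequences for common designs. Proofs are in the appendices.

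## 2. Data Structure

We observe $n$ independent and identically distributed clusters, each with $m\ge1$ members. The members of a cluster share an unmeasured variable $U$ of arbitrary dimension. In interval $k\in\{1,\dots,K\}$ we record, in this order, a member's covariates $L_k$, a binary treatment $A_k$ and an event indicator $Y_k$. Covariates take finitely many values, and follow-up ends at the first event.

To cover different assumptions about dependence on the past, we describe a member by a *state* whenever a treatment decision is due. There are finitely many states, each belonging to one interval, and $\mathcal X_1$ denotes the states of the first interval. A *pair* $v=(x,a)$ consists of a state and a treatment $a\in\{0,1\}$.

Each pair has a set $\Delta(v)$ of possible *destinations*. This set contains $\dagger$, which means that the event occurs before any further decision, and at least one other element. Every other element is either a state of a later interval or $\ast$, which means event-free completion of follow-up. Intervals without a decision are absorbed into the preceding transition.

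A member's record $O$ is thus a path that starts in $\mathcal X_1$, alternates treatments and destinations, and ends in $\dagger$ or $\ast$. Every state is assumed to lie on such a path. Two choices of state are of particular interest.

- In the *full-history model*, the state is $(\overline L_k,\overline A_{k-1})$, where overlines denote histories. Each state is then reached by exactly one path.
- In a *Markov model*, the state is a summary such as $(k,L_k)$, so different paths may merge.

We write $v=0$ for baseline, with $\Delta(0)=\mathcal X_1$, and call baseline and the pairs *factors*. Given $U$, members are independent and identically distributed. The initial state has distribution $\rho=q_0$. Given the past, treatment $a$ is received in state $x$ with probability $\pi(a\mid x)$, and the destination of pair $v$ has distribution $q_v$. In the full-history model, this factorization places no restriction on the distribution of a record.

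All components of $\eta=(\pi,q)$ may depend on $U$ in any way. We call the distribution $\mu$ of $\eta$ across clusters the *population*. If $P_\eta$ is the distribution of one record, the observed distribution of a cluster is

$$
P_\mu^{(m)}=\int P_\eta^{\otimes m}\,d\mu(\eta). \tag{1}
$$

## 3. Cluster-specific effects of treatment regimes

For $z\in\{0,1\}$, regime $g_z$ assigns treatment $a$ in state $x$ with known probability $g_z(a\mid x)$. Let $Y_K^{g_z}$ indicate an event by the end of follow-up under this regime. The cluster-specific risk difference is

$$
\psi=\mathbb E\big[Y_K^{g_1}-Y_K^{g_0}\mid U\big].
$$

For a positive weight function $\omega(\eta)$, we consider the estimand

$$
\beta_\omega=\frac{\mathbb E[\omega\psi]}{\mathbb E[\omega]}. \tag{2}
$$

For example, discordant sibling pairs identify (2) with $\omega=\pi(1\mid x)\pi(0\mid x)$ when there is only one state $x$. Weights cannot be avoided, because the unweighted average is not identified even in that case [3].

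A population has *constant effect* $\beta$ if $\psi=\beta$ in every cluster. Treatment probabilities, covariate distributions and absolute risks may still differ between clusters. In such a population, every weighted average or quantile of the cluster-specific effects equals $\beta$. If a constant effect is not identified, then none of these summaries is identified.

Some of our conclusions are stronger in the *two-arm setting*. By this we mean the full-history model with a single initial state and two deterministic regimes that assign different treatments there. Members then have no individual baseline covariates, although shared baseline covariates can be included in $U$.

## 4. Identification

An estimand is identified in a class of populations if any two populations in the class with the same distribution (1) give it the same value. We assume the usual conditions for the g-formula within levels of $U$.

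### 4.1 Exchangeability

For every deterministic regime $g$ and every $k$,

$$
Y_K^{g}\perp\!\!\!\perp A_k\mid \overline L_k,\ \overline A_{k-1},\ Y_{k-1}=0,\ U .
$$

That is, all unmeasured confounding is shared within clusters. A stochastic regime is treated as an independent randomization over deterministic regimes.

### 4.2 Consistency

As long as a member's treatments agree with a regime, that member's covariates and outcomes equal their values under the regime. A member's treatment does not affect the other members.

### 4.3 Positivity

In every cluster, $\pi(a\mid x)>0$ for all pairs and $q_v(y)>0$ for all $y\in\Delta(v)$. We write $\Theta$ for the set of such $\eta$. Appendix A verifies that every population on $\Theta$ arises from a causal model that satisfies these three conditions.

### 4.4 Identification formulae

Set $S_z(\dagger)=0$ and $S_z(\ast)=1$, and define recursively

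$$
S_z(x)=\sum_{a}g_z(a\mid x)\sum_{y\in\Delta(x,a)}q_{(x,a)}(y)\,S_z(y).
$$

Under the conditions above, the g-formula [5] states that $S_z(x)$ is the cluster-specific probability of remaining event-free under $g_z$, starting from state $x$. Hence

$$
\psi=\psi(q)=\sum_{x\in\mathcal X_1}\rho(x)\{S_0(x)-S_1(x)\}. \tag{3}
$$

We exclude the trivial case in which (3) is identically zero. Because (3) vanishes when every pair leads to $\dagger$, it is then a nonconstant function.

A factor $v$ is *essential* if (3) depends on $q_v$. Let $\mathcal D$ be the set of essential factors, and let

$$
D=|\mathcal D| .
$$

Let $\tau_v(\eta)$ be the probability that a record visits factor $v$, with $\tau_0=1$, and define

$$
\omega_0(\eta)=\prod_{v\in\mathcal D}\tau_v(\eta).
$$

Suppose that $m\ge D$. An *assignment* is an injective map $j:\mathcal D\to\{1,\dots,m\}$. It is *complete* if member $j(v)$ visits $v$ for every $v\in\mathcal D$. For a complete assignment, let $\psi_j$ be the value of (3) when each essential $q_v$ is replaced by the point mass at the destination that member $j(v)$ reached from $v$. Define

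$$
W=\frac{(m-D)!}{m!}\sum_{j\text{ complete}}1,
\qquad
V=\frac{(m-D)!}{m!}\sum_{j\text{ complete}}\psi_j . \tag{4}
$$

**Theorem 1.** *If $m\ge D$, then $\mathbb E[W\mid U]=\omega_0$ and $\mathbb E[V\mid U]=\omega_0\psi$. Consequently, in every population,*

$$
\beta_{\omega_0}=\mathbb E[V]/\mathbb E[W]. \tag{5}
$$

*In particular, a constant effect is identified.*

In words, each conditional distribution in the g-formula is represented by a different member of the cluster. The construction uses the classical principle that a polynomial of degree $D$ in a distribution can be estimated without bias from $D$ independent observations [11]. Joining transitions from different trajectories is also used in reinforcement learning [12]. We prove Theorem 1 in Appendix A.

### 4.5 Necessity of the cluster size

Theorem 1 uses only one transition from each member, although a member may be observed for $K$ transitions. One might therefore expect a smaller cluster to suffice, especially when paths can merge. The next theorem shows that it does not.

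**Theorem 2.** *Let $m<D$. Take any $\eta^\circ\in\Theta$ with $\beta=\psi(\eta^\circ)\ne0$, and any neighborhood $\mathcal N\subset\Theta$ of $\eta^\circ$. There are $\kappa>0$ and populations $\mu_{\beta'}$, indexed by $|\beta'-\beta|<\kappa$, such that:*

1. *each $\mu_{\beta'}$ has finite support in $\mathcal N$;*
2. *each $\mu_{\beta'}$ has constant effect $\beta'$;*
3. *the observed distribution $P^{(m)}_{\mu_{\beta'}}$ does not depend on $\beta'$.*

*In the two-arm setting, the conclusion also holds when $\beta=0$.*

Thus a constant risk difference is identified if and only if $m\ge D$. Because $\mathcal N$ is arbitrary, the failure persists when all probabilities are bounded away from zero and clusters differ arbitrarily little.

The proof is in Appendix B. It uses the link between identification and moment restrictions that are free of the fixed effect, which is familiar from panel data [9, 13, 14]. The new step is to show that every such restriction contains a specific polynomial factor, and that this factor cannot arise from fewer than $D$ records.

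Theorem 2 is local. In the two-arm setting we can also exhibit indistinguishable effects that are far apart.

**Theorem 3.** *Consider the two-arm setting with $m<D$. For any $-1<\beta<\beta'<1$ with $\beta'-\beta<1$, there are two finitely supported populations, with constant effects $\beta$ and $\beta'$, that have the same observed distribution.*

For example, with $D-1$ members per cluster, a regime that lowers risk by 49 percentage points in every cluster can be indistinguishable from one that raises it by 49 points in every cluster. With one more member, a constant effect is identified. The proof, in Appendix C, uses treatment probabilities that are positive but may be close to zero.

### 4.6 Alternative weights

The weight $\omega_0$ favors clusters in which all essential factors are likely to be visited. In the full-history model it must appear in every identified weighted average.

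**Theorem 4.** *Consider the full-history model and any function $\omega:\Theta\to(0,\infty)$. The estimand $\beta_\omega$ is identified among finitely supported populations if and only if $m\ge D$ and*

$$
\omega(\eta)=\omega_0(\eta)\,\mathbb E_\eta\big[b(O_1,\dots,O_{m-D})\big] \tag{6}
$$

*for some function $b$ of $m-D$ independent records. In that case it is identified among all populations.*

When $m=D$, the function $b$ is a constant, so (5) is the only identified estimand of the form (2). We prove Theorem 4 in Appendix D.

## 5. Estimation

When $m\ge D$, compute $V_i$ and $W_i$ from (4) in each cluster $i$, and set

$$
\hat\beta=\frac{\sum_{i=1}^nV_i}{\sum_{i=1}^nW_i}.
$$

No model for treatment, covariates or outcomes is fitted. Since $|V|\le W\le1$ and $\mathbb E[W]>0$, the central limit theorem and Slutsky's lemma give

$$
\sqrt n\,(\hat\beta-\beta_{\omega_0})\ \rightsquigarrow\ N\!\left(0,\ \frac{\mathbb E[(V-\beta_{\omega_0}W)^2]}{\mathbb E[W]^2}\right).
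$$

The variance is consistently estimated by its sample analogue. Only clusters with a complete assignment contribute, so the estimator can be imprecise when $m$ is close to $D$ and $D$ is large.

## 6. Examples

When the two regimes visit disjoint sets of pairs, every pair visited by either regime is essential. Baseline is essential exactly when there are at least two initial states (Appendix B.1). Counting these factors gives the following thresholds.

| Regimes compared | Covariates and model | Required cluster size |
|---|---|---|
| Treat or do not treat, one decision | None | $2$ |
| One-time treatment in interval 1, or never | None | $K+1$ |
| Always treat or never treat | None | $2K$ |
| Always treat or never treat | $\ell\ge2$ levels in each interval, state $(k,L_k)$ | $2\ell K+1$ |
| Always treat or never treat | $\ell$ levels from interval 2, full history | $2(1+\ell+\dots+\ell^{K-1})$ |

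### 6.1 Sibling studies with a time-varying confounder

The last row is a two-arm setting. With a binary confounder, it requires 6 siblings for two decisions and 14 for three.

Now let $K=2$, and let $L_2$ have an unrestricted continuous distribution on $[0,1]$. For any $m$, apply Theorem 3 with $\ell=m$, so that $D=2+2m>m$. Replace each level of $L_2$ by an independent uniform draw from the corresponding one of $\ell$ subintervals. This preserves both the effects and the equality of the observed distributions. Hence no finite cluster size identifies even the sign of a constant risk difference.

### 6.2 Matched sets in which controls may be treated later

In the second row, an untreated member can receive a one-time treatment in any interval. Let $N_k$ be the number of members who enter interval $k$ event-free and remain untreated in it, and let $M_k$ be the number of these who survive the interval. Let $N^+$ be the number treated in interval 1, and $\overline Y^+$ their event proportion.

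Assigning members in the order $k=K,\dots,1$ shows that the number of complete assignments is $N^+\prod_k(N_k-K+k)_+$. When it is positive, the same count among survivors gives

$$
\frac VW=\overline Y^+-\left\{1-\prod_{k=1}^K\frac{(M_k-K+k)_+}{N_k-K+k}\right\}.
$$

The product is a Kaplan–Meier estimator in which one member has been set aside for each later interval.

In this example, Theorem 3 is exact. Under constant effect $\beta$, the risk after treatment in interval 1 is below $\beta+1$ in every cluster. Under constant effect $\beta'$, it is above $\beta'$. The two can therefore be distinguished whenever $\beta'-\beta\ge1$. It follows that the pairs of effects that can be confused are the same for every $m=1,\dots,K$. The limiting distance of one is also the width of Manski's bounds for a binary outcome under unrestricted confounding [15].

Matched vaccine studies often pair a newly vaccinated individual with one control, who may be vaccinated later [4]. Consider sets with one member treated in interval 1 and $c$ controls, and let $U$ be the matching stratum. Conditioning the two populations of Theorem 3 on this treatment pattern gives two distributions of strata with constant effects $\beta$ and $\beta'$ and the same distribution of matched sets.

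For $c<K$, therefore, no analysis based only on the matched treatment and event records is consistent for every constant risk difference. This includes Kaplan–Meier analyses under any rule for censoring pairs. It does not include analyses that use observed matching variables to pool information across sets.

## 7. Conclusion

We have shown that within-cluster comparisons identify the effect of a time-varying regime exactly when clusters contain one member for each essential factor of the g-formula. The discordant pair is the smallest case of this rule. For sustained regimes with a time-varying confounder, the required size grows linearly in the number of decisions under a Markov model and exponentially without one.

Studies with smaller clusters need further assumptions to obtain a point estimate of the risk difference. Our results do not rule out identification under parametric models, or under the assumption that each conditional treatment effect is common to all clusters. They also do not rule out tests of the sharp null hypothesis, and they do not address other effect scales. Finally, when treatment probabilities are bounded away from zero, Theorem 2 establishes that identification fails but does not give the width of the identified set. Sharp bounds in that setting remain to be derived.

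## Appendix A: Proof of the identification formula

We first check that every population $\mu$ on $\Theta$ is compatible with the causal assumptions. Draw $U=\eta$ from $\mu$. For each member, independently draw $Z_v\sim q_v$ for every factor and $A_x\sim\pi(\cdot\mid x)$ for every state. The observed path starts at $Z_0$, takes treatment $A_x$ in state $x$, and moves from pair $v$ to $Z_v$.

The path under a regime uses the same $Z_v$ with that regime's treatments, which gives consistency. A path visits each state at most once. Given $U$, the treatment drawn for the current state is therefore independent of the preceding path and of all the $Z_v$, which gives exchangeability.

**Proof of Theorem 1.** Fix an assignment $j$ and condition on $U$. Member $j(v)$ visits $v$ and then moves to $y$ with probability $\tau_vq_v(y)$. The assigned members are distinct and hence independent. So $j$ is complete with probability $\omega_0$. Given that it is complete, the assigned destinations are independent with distributions $q_v$, $v\in\mathcal D$.

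No path uses a factor twice, so (3) is affine in each $q_v$ separately. Taking expectations one factor at a time gives

$$
\mathbb E[\psi_j\mid j\text{ complete},U]=\psi(q).
$$

Averaging over the $m!/(m-D)!$ assignments proves both conditional identities. Equation (5) follows because $\omega_0>0$. ∎

## Appendix B: Proving necessity of the cluster size

Let $\mathcal P_m$ be the finite-dimensional space of functions on $\Theta$ of the form

$$
\eta\longmapsto\mathbb E_\eta[f(O_1,\dots,O_m)].
$$

Throughout this appendix, $\beta$ is a value of $\psi$ on $\Theta$, and either $\beta\neq0$ or we are in the two-arm setting.

### B.1 Polynomial coordinates

Baseline is essential if and only if $|\mathcal X_1|\ge2$. It is clearly inessential when $|\mathcal X_1|=1$. Suppose that $|\mathcal X_1|\ge2$ and baseline is inessential. Then $S_0(x)-S_1(x)$ is the same function for all initial states $x$. This function does not involve the two pairs at a given initial state $x$, since it can be computed from another initial state. It also vanishes when those two pairs lead to $\dagger$. Hence $\psi$ is identically zero, which we have excluded.

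Define the *source* $s$ to be $0$ if $|\mathcal X_1|\ge2$, and to be the unique initial state otherwise. Let $d_x$ be the number of essential pairs at state $x$, and let $d_s=1$ if $s=0$. Then

$$
D=d_s+\sum_{x\ne s}d_x . \tag{7}
$$

For each pair $v=(x,a)$ and each $y\in\Delta(v)$, draw an edge from $x$ to $y$ with variable

$$
u_{v,y}=\pi(a\mid x)\,q_v(y).
$$

At each state $x$, eliminate $u_{(x,0),\dagger}$ by writing it as one minus the sum of the other variables leaving $x$. If $s=0$, also draw an edge from $0$ to each initial state $x$, with variable $\rho(x)$.

We regard the remaining edge variables $u$ as independent indeterminates. In particular, when $s=0$ we do not impose $\sum_x\rho(x)=1$ and work instead with polynomials homogeneous in $\rho$. When $s\ne0$, we put $\rho=1$.

In these coordinates the treatment probabilities are

$$
p_{(x,1)}=\sum_{y\in\Delta(x,1)}u_{(x,1),y},\qquad p_{(x,0)}=1-p_{(x,1)}.
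$$

Each $p_v$ has degree one and is therefore prime in $\mathbb R[u]$.

We also use the coordinates $\xi$ consisting of $\rho$ (if $s=0$), the $\pi(1\mid x)$, and the $q_v(y)$ for pairs $v$ and $y\ne\dagger$. The variables $u$ are polynomials in $\xi$. Conversely, $\pi(1\mid x)=p_{(x,1)}$ and $q_v(y)=u_{v,y}/p_v$. Define

$$
h=\sum_{x\in\mathcal X_1}\rho(x)\{S_0(x)-S_1(x)-\beta\},
\qquad
H=h\prod_{v\in\mathcal D\setminus\{0\}}p_v . \tag{8}
$$

On $\Theta$ we have $h=\psi-\beta$. The function $h$ is a polynomial in $\xi$ that is affine in each essential $q_v$ and free of the others. Hence $H$ is a polynomial in $u$.

For a monomial $M$ in $u$ and a state $x\ne s$, let $\sigma_x(M)$ be its total degree in the edges entering $x$ minus its total degree in the edges leaving $x$. Let $\deg_s(M)$ be its total degree in the edges leaving $s$. When we sum over states, every edge between two states other than $s$ cancels, so

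$$
\sum_{x\ne s}\sigma_x(M)\le\deg_s(M). \tag{9}
$$

The difference between the two sides is the degree of $M$ in the edges that end in $\dagger$ or $\ast$.

For a nonzero polynomial, define $\sigma_x$ as the minimum and $\deg_s$ as the maximum over its monomials. Both are additive under multiplication. Indeed, the extremal part of a product is the product of the extremal parts, which is nonzero.

The probability of a record is the product of the variables along its path. An eliminated variable can occur only on the last edge. After substituting for it, every monomial is still a path from $s$, possibly one that stops at a state. Multiplying $m$ such expressions shows that every nonzero element of $\mathcal P_m$ is represented by a polynomial $F$, homogeneous in $\rho$, with

$$
\sigma_x(F)\ge0\quad(x\ne s),\qquad \deg_s(F)\le m. \tag{10}
$$

### B.2 The constant-effect hypersurface

**Lemma 1.**

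*(a) At every $\eta\in\Theta$ with $\psi=\beta$, some partial derivative $\partial h/\partial q_v(\ast)$ is nonzero.*

*(b) The polynomial $h$ is irreducible in $\mathbb R[\xi]$.*

*(c) For each state $x\ne s$, there is a choice of $q$, possibly with zero entries, for which $h\neq0$ and all edges entering $x$ have probability zero.*

**Proof.** Suppose first that $\beta\ne0$. Every surviving path has exactly one edge into $\ast$. So (3) is a nonzero polynomial that is homogeneous of degree one in the variables $q_v(\ast)$ jointly. Euler's identity gives

$$
\sum_vq_v(\ast)\frac{\partial h}{\partial q_v(\ast)}=\psi,
$$

which proves (a).

If $h=f_1f_2$, one factor, say $f_2$, is free of all the $q_v(\ast)$. Setting these variables to zero shows that $f_2$ divides $\beta\sum_x\rho(x)$. Thus $f_2$ is constant, unless $s=0$ and $f_2$ is a multiple of $\sum_x\rho(x)$. In the latter case $f_1$ is free of $\rho$, contradicting the fact that baseline is essential. This proves (b).

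For (c), let every pair lead to $\dagger$, and concentrate $\rho$ on an initial state other than $x$. Then $h=-\beta$.

Now suppose that $\beta=0$ in the two-arm setting, so that $h=S_0(s)-S_1(s)$. The two terms are nonconstant and involve disjoint sets of variables. Take a pair $v$ visited by $g_0$ with $\ast\in\Delta(v)$. Then $\partial h/\partial q_v(\ast)$ is the probability of visiting $v$ under $g_0$, which is positive. This proves (a).

The polynomial $h$ has degree at most one in each variable. In a factorization $h=f_1f_2$, the factors therefore involve disjoint variables. The mixed derivative of $h$ in a variable of $f_1$ and a variable of $f_2$ is then a nonzero polynomial. But the mixed derivative in a variable of $S_0(s)$ and a variable of $S_1(s)$ is zero, so any two such variables belong to the same factor. Hence all variables of $h$ belong to one factor, which proves (b).

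For (c), the state $x$ lies below one of the two initial pairs. Let that pair and all pairs below it lead to $\dagger$, and let the regime that starts with the other pair reach $\ast$ with probability one. Then $|h|=1$. ∎

### B.3 Factorization of moment restrictions

**Lemma 2.** *Let $F\in\mathcal P_m$ be nonzero. Suppose that $F$ vanishes on a nonempty relatively open subset of $\{\eta\in\Theta:\psi=\beta\}$. Then $F=HG$ for a polynomial $G\in\mathbb R[u]$, every monomial $M$ of which satisfies*

$$
\sigma_x(M)\ge d_x\quad(x\ne s),\qquad \deg_s(M)\le m-d_s . \tag{11}
$$

*In particular, $m\ge D$.*

**Proof.** *Step 1: $h$ divides $F$ in $\mathbb R[\xi]$.* Take a point of the given subset. By homogeneity in $\rho$, the polynomial $F$ vanishes on the zero set of $h$ in a full neighborhood of this point in the coordinates $\xi$. By Lemma 1(a), there is a coordinate $r$ such that $h=a_1r+a_0$, where $a_0,a_1$ are free of $r$ and $a_1$ is nonzero at the point.

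Division in $r$ gives

$$
a_1^NF=hQ+R
$$

for some integer $N$ and polynomials $Q,R$, with $R$ free of $r$. Substituting $r=-a_0/a_1$ shows that $R$ vanishes on an open set, so $R=0$. The polynomial $h$ is irreducible by Lemma 1(b), and it does not divide $a_1$, which is free of $r$. Therefore it divides $F$.

*Step 2: $H$ divides $F$ in $\mathbb R[u]$.* Substitute $q_v(y)=u_{v,y}/p_v$ in the factorization from Step 1 and clear denominators. This shows that $H$ divides $F\prod_vp_v^{N'}$ for some $N'$. By unique factorization, it suffices to show that no $p_v$ divides $H$.

Fix a pair $v$. Set $p_v=0$, so that the other treatment at the same state has probability one, and set all treatment probabilities at other states to $1/2$. If $v$ is inessential, choose the other factors so that $h\ne0$. Then $H\ne0$ by (8).

If $v$ is essential, write $h=c_0+\sum_{y\ne\dagger}c_yq_v(y)$, with coefficients free of $q_v$. Choose the other factors so that some $c_y$ in the sum is nonzero. At such a point,

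$$
H=\Big(\sum_{y\ne\dagger}c_yu_{v,y}\Big)\prod_{v'\in\mathcal D\setminus\{0,v\}}p_{v'} .
$$

On the hyperplane $p_v=0$, the variables $u_{v,y}$ with $y\ne\dagger$ can take arbitrary real values. We can therefore make $H$ nonzero. In both cases $p_v$ does not divide $H$, and so $F=HG$.

*Step 3: degrees of $H$.* Fix $x\ne s$ and take $q$ from Lemma 1(c). Set the treatment probabilities at all other states to $1/2$, and let $\pi(1\mid x)$ vary. Along this line the variables entering $x$ are zero, those leaving $x$ vary affinely, and all others are constant.

By (8), the restriction of $H$ to the line is a nonzero constant times $d_x$ terms, each equal to $\pi(1\mid x)$ or $1-\pi(1\mid x)$. It has degree $d_x$. Hence $H$ has a monomial with no variable entering $x$ and with degree at least $d_x$ in the variables leaving $x$. Thus

$$
\sigma_x(H)\le-d_x .
$$

If $s$ is a state, the same argument at $s$, with any $q$ for which $h\ne0$, gives $\deg_s(H)\ge d_s$. If $s=0$, then $\deg_s(H)=1=d_s$.

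*Step 4: counting.* By (10) and additivity,

$$
\sigma_x(G)=\sigma_x(F)-\sigma_x(H)\ge d_x,
\qquad
\deg_s(G)=\deg_s(F)-\deg_s(H)\le m-d_s .
$$

This is (11). Applying (9) to any monomial of $G$ gives $\sum_{x\ne s}d_x\le m-d_s$. By (7), $D\le m$. ∎

### B.4 Construction of indistinguishable populations

**Proof of Theorem 2.** We may assume that $\mathcal N$ is open. Regard $\Phi(\eta)=P_\eta^{\otimes m}$ as a probability vector, and let $E$ be the linear span of $\Phi(\Theta)$. Nonzero linear functionals on $E$ correspond to nonzero elements of $\mathcal P_m$.

Since $m<D$, Lemma 2 shows that none of these vanishes on $\mathcal N\cap\{\psi=\beta\}$. We can therefore choose $\eta_1,\dots,\eta_J$ in this set such that $\Phi(\eta_1),\dots,\Phi(\eta_J)$ is a basis of $E$. Put

$$
P^\circ=\frac1J\sum_{i=1}^J\Phi(\eta_i).
$$

By Lemma 1(a), at each $\eta_i$ the function $\psi$ is affine and nonconstant in some coordinate $q_v(\ast)$. Changing that coordinate, with the opposite change in $q_v(\dagger)$, gives a continuous curve $\eta_i(\beta')$ with $\eta_i(\beta)=\eta_i$ and $\psi(\eta_i(\beta'))=\beta'$.

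For $\beta'$ near $\beta$, these points remain in $\mathcal N$ and their images remain a basis of $E$. Hence

$$
P^\circ=\sum_{i=1}^Jw_i(\beta')\,\Phi(\eta_i(\beta')),
$$

where the coefficients are continuous and $w_i(\beta)=1/J$. They are positive near $\beta$, and they sum to one because all vectors in the identity are probability vectors. The population that puts mass $w_i(\beta')$ on $\eta_i(\beta')$ has the three required properties. ∎

## Appendix C: Indistinguishable effects in the two-arm setting

In the two-arm setting, $\mathcal D$ consists of the pairs visited by $g_0$ or $g_1$. They form two disjoint trees, one for each initial pair. List them as $v_1,\dots,v_D$, with the two initial pairs first and every other pair after its parent.

Fix positive values for the inessential $q_v$ and for the treatment probabilities at states that neither regime visits. In this appendix, $q$ denotes the essential factors only. Define

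$$
t_{v,y}=\tau_vq_v(y),\qquad v\in\mathcal D,\ y\in\Delta(v).
$$

The distribution $P_\eta$ is a fixed linear function of $t$. To see this, note that a record that follows a regime throughout has probability $t_{v,y}$, where $(v,y)$ is its last transition. Any other record first deviates from its regime at a noninitial state $x$. If $v'$ is the pair leading to $x$ and $v$ is the essential pair at $x$, that record's probability is a fixed multiple of $t_{v',x}-\sum_yt_{v,y}$.

It therefore suffices to find two populations with the required effects and the same value of $\mathbb E[t^{\otimes m}]$.

**Lemma 3.** *Let $\beta,\beta'$ be as in Theorem 3, and let $v\in\mathcal D$. There is a nonempty open set of positive values of the other essential factors on which each of the equations $\psi=\beta$ and $\psi=\beta'$ can be solved by a positive $q_v$.*

**Proof.** Suppose that $v$ is visited by $g_z$. Choose point masses for the preceding factors so that $g_z$ reaches $v$ with probability one. Fix $y\in\Delta(v)\setminus\{\dagger\}$, and choose the later factors so that $S_z(y)=1$. Survival under $g_z$ is then zero if $q_v$ is concentrated at $\dagger$, and one if it is concentrated at $y$.

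Survival under the other regime depends on different factors and can be set to any value in $[0,1]$. The two resulting values of $\psi$ can thus be made equal to $\lambda$ and $\lambda+1$ for any $\lambda\in[-1,0]$. The assumptions on $\beta,\beta'$ allow us to choose

$$
\lambda<\beta<\beta'<\lambda+1 .
$$

By continuity, the strict inequalities persist for two positive values of $q_v$ and an open set of positive values of the other factors. The intermediate value theorem completes the proof. ∎

**Proof of Theorem 3.** Let $C_\beta$ be the set of nonempty finite combinations, with positive coefficients, of the symmetric tensors $t(\eta)^{\otimes m}$ with $\psi(\eta)=\beta$. Define $C_{\beta'}$ likewise. Both sets are convex, and both are nonempty by Lemma 3.

If they intersect, we are done. Indeed, the form $(\tau_{v_1}+\tau_{v_2})^m$ equals one at every $t(\eta)$. Two equal combinations therefore have the same total weight, and they can be normalized to populations.

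Suppose instead that the sets are disjoint. They can then be weakly separated by a hyperplane. Since both are closed under positive scaling, there is a nonzero homogeneous polynomial $F(t)$ of degree $m$ such that

$$
F(t(\eta))\ge0\ \text{ if }\psi=\beta,
\qquad
F(t(\eta))\le0\ \text{ if }\psi=\beta' . \tag{12}
$$

Grouping its terms by their degree in each block $t_{v_j}=\tau_{v_j}q_{v_j}$, write

$$
F(t)=\sum_{\alpha_1+\dots+\alpha_D=m}\ \prod_{j=1}^D\tau_{v_j}^{\alpha_j}\ F_\alpha(q),
$$

where $F_\alpha$ is homogeneous of degree $\alpha_j$ in $q_{v_j}$.

We now hold a positive $q$ fixed and prescribe the marginal probabilities of visiting the pairs:

$$
\tau_{v_j}=c_\varepsilon\,\varepsilon^{(m+1)^j},\qquad j=1,\dots,D, \tag{13}
$$

where $c_\varepsilon>0$ makes $\tau_{v_1}+\tau_{v_2}=1$. To attain these values we use the recursive calibration of Sarvet et al. [16], in which each treatment probability is scaled by the ratio of a target marginal probability to the one produced by the earlier adjustments. Here it takes the following form. The first two targets are the initial treatment probabilities. If $v_j=(x,a)$ has parent $v_i$, we set

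$$
\pi(a\mid x)=\frac{\tau_{v_j}}{\tau_{v_i}\,q_{v_i}(x)} .
$$

Since $i<j$, this lies in $(0,1)$ for all sufficiently small $\varepsilon$. Induction on $j$ gives (13). The effect $\psi$ is unchanged, because it does not depend on $\pi$.

Along this family,

$$
F(t)=c_\varepsilon^m\sum_\alpha\varepsilon^{e(\alpha)}F_\alpha(q),
\qquad
e(\alpha)=\sum_{j=1}^D\alpha_j(m+1)^j .
$$

The exponents are distinct, because the $\alpha_j$ are digits in base $m+1$. Let $\alpha^*$ minimize $e(\alpha)$ among the indices for which $F_\alpha$ is not the zero polynomial. This choice does not depend on $q$. Dividing (12) by $c_\varepsilon^m\varepsilon^{e(\alpha^*)}$ and letting $\varepsilon\to0$ gives

$$
F_{\alpha^*}(q)\ge0\ \text{ if }\psi(q)=\beta,
\qquad
F_{\alpha^*}(q)\le0\ \text{ if }\psi(q)=\beta' . \tag{14}
$$

Since $m<D$, some $\alpha^*_j$ is zero, and $F_{\alpha^*}$ does not involve $q_{v_j}$. Apply Lemma 3 with $v=v_j$. By (14), $F_{\alpha^*}$ vanishes on a nonempty open subset of the product of the remaining probability simplices. It is homogeneous in each block, so it is the zero polynomial. This contradicts the choice of $\alpha^*$. ∎

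## Appendix D: Characterization of the identified weights

**Proof of Theorem 4.** Suppose that (6) holds. Fix one assignment that uses the first $D$ members. Multiply both its indicator of completeness and its contribution $\psi_j$ by $b$, evaluated on the other $m-D$ members. By the proof of Theorem 1, the two products have conditional means $\omega$ and $\omega\psi$. Hence $\beta_\omega$ is identified in every population.

Conversely, suppose that $\beta_\omega$ is identified among finitely supported populations. Let $\nu$ be a finitely supported signed measure that annihilates $\mathcal P_m$. Let $\mu$ be a finitely supported population that gives positive mass to every support point of $\nu$. For small $\varepsilon$, the measure $\mu+\varepsilon\nu$ is a population with the same observed distribution as $\mu$. Identification then implies

$$
\int\omega\,\{\psi-\beta_\omega(\mu)\}\,d\nu=0 .
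$$

Since $\psi$ is nonconstant, we can choose two such populations $\mu$ with different values of $\beta_\omega(\mu)$. It follows that $\int\omega\,d\nu=\int\omega\psi\,d\nu=0$. This holds for every such $\nu$, and $\mathcal P_m$ is finite-dimensional, so both $\omega$ and $\omega\psi$ belong to $\mathcal P_m$.

Take a nonzero value $\beta$ of $\psi$, and apply Lemma 2 to $F=\omega(\psi-\beta)$. We obtain $m\ge D$. Cancelling $h$ on the dense set where it is nonzero, and using continuity, we also obtain

$$
\omega=G\prod_{v\in\mathcal D\setminus\{0\}}p_v\quad\text{on }\Theta,
$$

where every monomial of $G$ satisfies (11).

In the full-history model there is one path from $s$ to each state $x$. Let $M_x$ be its monomial, and put $G_0=\prod_{x\ne s}M_x^{d_x}$. Then

$$
\omega_0=G_0\prod_{v\in\mathcal D\setminus\{0\}}p_v,
\qquad
\sigma_x(G_0)=d_x,
\qquad
\deg_s(G_0)=D-d_s .
$$

Let $M$ be a monomial of $G$, and fix $x\ne s$. Sum the inequalities $\sigma_{x'}(M)\ge d_{x'}$ over $x$ and its descendants $x'$. The internal edges cancel, so the exponent in $M$ of the edge entering $x$ is at least $\sum_{x'}d_{x'}$. This sum is the exponent of that edge in $G_0$. Hence $G_0$ divides $M$, and the quotient $M'$ satisfies

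$$
\sigma_x(M')\ge0\quad(x\ne s),\qquad\deg_s(M')\le m-D .
$$

Such a monomial is a product of at most $m-D$ paths from $s$. To obtain them, start at $s$, follow edges with positive exponent until none is available, remove that path, and repeat. Each removal preserves the inequalities $\sigma_x\ge0$. Once no edge leaves $s$, no edge can remain, because the earliest state with an outgoing edge would have $\sigma_x<0$.

Each path monomial is the probability that a record begins with that path. Therefore $M'\in\mathcal P_{m-D}$, where $\mathcal P_0$ consists of the constants. Summing over the monomials of $G$ gives $\omega/\omega_0=G/G_0\in\mathcal P_{m-D}$, which is (6). ∎
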